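\documentclass[12pt,oneside]{article}
\usepackage{geometry,indentfirst,amsmath,amssymb,amsthm,hyperref}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{thmm}{Theorem}
\numberwithin{equation}{section}

\def\T{\mathbb T}\def\R{\mathbb R}\def\Z{\mathbb Z}\def\Q{\mathbb Q}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cI{\mathcal I}\def\cT{\mathcal T}
\def\cR{\mathcal R}\def\cA{\mathcal A}\def\cB{\mathcal B}
\def\ent{\operatorname{ent}}\def\Leb{\operatorname{Leb}}\def\HH{\mathrm H}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\title{Global rigidity of smooth $\Z\ltimes_B\Z^k$-actions on $\T^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $C^\infty$ actions of polycyclic groups $\Z\ltimes_B\Z^k$ on $\T^d$ that are semi-conjugate to an affine action by a hyperbolic automorphism and translations. Under an explicit non-degeneracy condition, which allows Liouville translations, we prove that the semi-conjugacy is a $C^\infty$ diffeomorphism unless almost all of its fibers contain smooth arcs. This gives smooth global rigidity in every dimension when the cyclic generator is Anosov. On $\T^2$ and $\T^3$ we exclude the arcs, and obtain smooth global rigidity with no Anosov assumption. Neither an invariant volume nor closeness to the affine action is required.
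\end{abstract}

\section{Introduction}

The global rigidity program asks for all smooth actions of a given group on a given manifold. Most of its successes concern groups of higher rank. For solvable groups, Dong and Shi \cite{DS} proved that every locally free $C^2$ action of $\Z\ltimes_\lambda\R$ on $\T^2$ is smoothly conjugate to an affine one, without assuming any hyperbolicity. Their proof rests on the theorems of Denjoy and Herman for circle maps, and they point to the lack of an analogue of Herman's theorem as the obstacle in higher dimensions. In this article we prove global rigidity on $\T^d$ by a method that uses neither circle maps nor small divisors.

For $B\in{\rm GL}(k,\Z)$, let $\Gamma_B=\Z\ltimes_B\Z^k$. An action of $\Gamma_B$ consists of a diffeomorphism $f$ and a $\Z^k$-action $a\mapsto g_a$ such that
$$f\circ g_a=g_{Ba}\circ f.$$
The models are the following \emph{affine actions} on $\T^d$. The map $f$ is a hyperbolic automorphism $A\in{\rm GL}(d,\Z)$, with splitting $\R^d=E^u\oplus E^s$. The map $g_a$ is the translation by $\omega(a)$, where $\omega:\Z^k\to\T^d$ is a homomorphism with $\omega B=A\omega$.

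We call $\omega$ \emph{non-degenerate} if there is no $m\in\Z^d\setminus\{0\}$ such that
\be\label{eq:deg}
\langle m,A^n\omega(a)\rangle\to0\ \text{ in }\R/\Z\qquad\text{for every }a\in\Z^k,
\ee
either as $n\to+\infty$ or as $n\to-\infty$. In particular, $\omega$ then has dense image. Suppose $A$ is irreducible. The vectors $(A^T)^jm$ then span a sublattice of finite index, so non-degeneracy simply says that $\omega(\Z^k)$ is contained in neither $E^s+\Q^d$ nor $E^u+\Q^d$. For instance, if $A=B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, then $\omega(a)=ta$ is non-degenerate for every $t\notin\Q(\sqrt5)$, Liouville or not.

\begin{thmm}\label{th:1}
Let $\rho:\Gamma_B\to\operatorname{Diff}^\infty(\T^d)$ be an action. Let $h:\T^d\to\T^d$ be a continuous map, homotopic to the identity, that semi-conjugates $\rho$ to an affine action with non-degenerate $\omega$. Then one of the following holds:
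\begin{itemize}
\item $h$ is a $C^\infty$ diffeomorphism;
\item for Lebesgue almost every $z$, the fiber $h^{-1}(z)$ contains a $C^\infty$ arc.
\end{itemize}
If $\dim E^u\le2$ and $\dim E^s\le2$, then $h$ is a $C^\infty$ diffeomorphism.
\end{thmm}

The existence of $h$ can be read from rotation data. Suppose that $f$ is homotopic to a hyperbolic $A$ and that the $g_a$ are homotopic to the identity. We say that $\rho$ has \emph{slow deviation} if the $\Z^k$-action has a lift $a\mapsto\tilde g_a$ to $\R^d$ with
$$\sup_x|\tilde g_a(x)-x-\Omega a|=o(|a|^\theta).$$
Here $\Omega$ is a linear map, and $\theta\in(0,1]$ is such that $\|A^{-n}|_{E^u}\|\,\|B^n\|^\theta$ and $\|A^{n}|_{E^s}\|\,\|B^{-n}\|^\theta$ are bounded for $n\ge0$. We then put $\omega=\Omega\bmod\Z^d$. This is essentially the slow oscillation condition of \cite{WX}, and it holds for every action conjugate to an affine one. If $B=A$ and $d=2$, or $B=A$ and $d=3$ with non-real eigenvalues, we may take $\theta=1$. The condition then just says that the $g_a$ are pseudo-rotations.

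\begin{thmm}\label{th:2}
Let $\rho:\Gamma_B\to\operatorname{Diff}^\infty(\T^d)$ have slow deviation and non-degenerate $\omega$. Then $\rho$ is $C^\infty$-conjugate to an affine action in each of the following cases:
\begin{enumerate}
\item $d\le3$;
\item $d$ is arbitrary and $f$ is Anosov;
\item $d$ is arbitrary and some $g_a$ is topologically conjugate to a minimal translation.
\end{enumerate}
\end{thmm}

When $h$ is a homeomorphism the group relations hold automatically. This gives a substitute for Herman's theorem in all dimensions, in which a hyperbolic map replaces the Diophantine condition.

\begin{thmm}\label{th:3}
Let $f,g\in\operatorname{Diff}^\infty(\T^d)$. Suppose that a homeomorphism $h$ conjugates $f$ to a hyperbolic automorphism $A$, and $g$ to the translation by $\alpha$. Assume that for each $m\in\Z^d\setminus\{0\}$ the sequence $\langle m,A^n\alpha\rangle\in\R/\Z$ tends to zero neither as $n\to+\infty$ nor as $n\to-\infty$. Then $h$ is a $C^\infty$ diffeomorphism.
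\end{thmm}

For irreducible $A$, the assumption says that no nonzero multiple of $\alpha$ lies on the stable or unstable leaf of the origin.

The closest earlier results are due to Wilkinson and Xue \cite{WX} and to Hurtado and Xue \cite{HX}. In \cite{WX}, local rigidity is proved by the KAM method under a simultaneous Diophantine condition, and it is asked whether faithfulness is enough. For $d>2$, the other smoothness results of \cite{WX,HX} require $f$ to be $C^1$-close to an automorphism with simple real spectrum. They also require either many generators with almost every rotation vector, or a volume-preserving $f$ with special rotation vectors.

On $\T^2$, Hurtado and Xue assume that $f$ is Anosov. They prove topological conjugacy with no condition on deviations. They prove smooth conjugacy for faithful volume-preserving actions, and also for an implicit full measure set of rotation vectors. They suggest that the invariant volume may be unnecessary, and ask whether the Anosov element is needed \cite[Remark 1.3]{HX}. Theorem \ref{th:2} removes both assumptions for $C^\infty$ actions by pseudo-rotations with non-degenerate $\omega$ and $B=A$. See also \cite{Liu} for local rigidity of $\Z\ltimes_\lambda\R$-actions.

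Our results have three limitations. They concern $C^\infty$ actions only. They do not cover translations along a single unstable leaf, so they complement \cite{DS} rather than contain it. Finally, we do not know whether the second alternative of Theorem \ref{th:1} can occur when $\dim E^u\ge3$ or $\dim E^s\ge3$.

We now outline the proof. After suspension, the abelian subgroup becomes an $\R^k$-action with an expanded part and a contracted part. The expanded part acts polynomially in normal form coordinates on Pesin unstable manifolds. An entropy computation then shows that the restriction of $h$ to such a manifold has a Lie group of symmetries which realizes all translations of $E^u$. A count of dimensions shows that the measure is hyperbolic and that $h^{-1}$ is smooth along almost every leaf. Lastly, the contracted part turns this almost everywhere smoothness into uniform bounds.

Several ingredients come from elsewhere. The use of normal forms and a transitive group to prove smoothness along leaves goes back to Katok and Spatzier \cite{KSp}; the version nearest to ours is in Gogolev, Kalinin and Sadovskaya \cite{GKS}. Kalinin and Katok \cite{KK} studied semi-conjugacies along Pesin manifolds for higher rank actions. The rescaling of divergent polynomials is in the spirit of Ratner \cite{Ra}. The last step combines Moser's composition estimate \cite{Mo} with a drift inequality, reversed in sign from those of Eskin and Margulis \cite{EM}.

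We close the introduction by noting that some condition on $\omega$ is needed.

\begin{example}
Let $f_1$ be an Anosov diffeomorphism of $\T^2$ that is not $C^1$-conjugate to its linear part $A_1$. Lifting $f_1$ to a finite cover, and letting $\Z^2$ act by deck transformations, gives a counterexample to Theorem \ref{th:1} with $\omega$ of finite image. For a faithful counterexample, take $f=f_1\times A_1$ on $\T^4$, and let $\Z^2$ translate the second factor by $\omega(a)=ta$ with $t$ irrational.
\end{example}

\section{Semi-conjugacy and suspension}

\begin{lemma}\label{le:semi}
An action with slow deviation is semi-conjugate to the affine action given by $A$ and $\omega$, by a map homotopic to the identity.
\end{lemma}

\begin{proof}
Let $\tilde f$ be a lift of $f$. By Franks \cite{Fr}, there is a continuous $\tilde h$ with $\tilde h-{\rm Id}$ periodic and $\tilde h\tilde f=A\tilde h$. We have $\tilde f\tilde g_a\tilde f^{-1}=\tilde g_{Ba}+Ca$ for an integer matrix $C$. Put $\delta(a,x)=\tilde h(\tilde g_ax)-\tilde h(x)-\Omega a$. Then
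$$A\delta(a,x)-\delta(Ba,\tilde fx)=(C+\Omega B-A\Omega)a.$$
The left side is $o(|a|)$, so both sides vanish. Hence $\delta(a,x)=A^{-n}\delta(B^na,\tilde f^nx)$ for all $n\in\Z$. By the choice of $\theta$, letting $n\to+\infty$ shows that the unstable component of $\delta$ is zero. Letting $n\to-\infty$ does the same for the stable component.
\end{proof}

From now on $\rho$, $h$, $A$ and $\omega$ are as in Theorem \ref{th:1}. The next lemma is purely topological.

\begin{lemma}\label{le:conn}
Every fiber of $h$ is connected.
\end{lemma}

\begin{proof}
Let $\tilde h$ be a lift of $h$. It is uniformly continuous and at bounded distance from the identity. For $w$ in a dense subgroup $D\subset\R^d$, there is a homeomorphism $g^w$ of $\R^d$ with $\tilde h g^w=\tilde h+w$. Write $V(z,r)$ for the preimage under $\tilde h$ of the open ball $B(z,r)$.

\begin{claim}
Every component $U$ of $V(z,r)$ is mapped onto $B(z,r)$.
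\end{claim}

\begin{proof}[Proof of the Claim]
We first show that $z\in\tilde h(U)$. The function $|\tilde h-z|$ attains its minimum $r_0<r$ on $U$, at some point $x_0$. Suppose $r_0>0$. Choose $\delta>0$ such that $\tilde h$ varies by less than $r-r_0$ on $\delta$-balls.

Let $J$ be large. Take $w\in D$ almost in the direction of $\tilde h(x_0)-z$, with $0<J|w|<r_0$. The points $x_j=(g^w)^jx_0$, $0\le j\le J$, lie in a bounded set independent of $J$. So $|x_i-x_j|<\delta$ for some $i<j$. The segment from $x_j$ to $x_i$ lies in $V(z+jw,r)$, hence in its component $(g^w)^jU$. On that component $|\tilde h-z-jw|\ge r_0$. But
$$|\tilde h(x_i)-z-jw|=|\tilde h(x_0)-z-(j-i)w|<r_0,$$
a contradiction.

Applying this to small balls inside $B(z,r)$ shows that $\tilde h(U)$ is open. It is also closed in $B(z,r)$, since $\tilde h$ is proper.
\end{proof}

By the Claim, the number $N(z,r)$ of components of $V(z,r)$ is finite, and an inclusion of balls induces a surjection on components. As $D$ is dense, $N(z',r')\ge N(z,r)$ for all $z,z'$ whenever $r'<r$. So for $r$ outside a discrete subset of $(0,\infty)$, the function $N$ is constant on $\R^d\times(r-2\epsilon,r+2\epsilon)$ for some $\epsilon>0$.

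Fix such an $r$. For $|z'-z|<\epsilon$, inclusion identifies the components of $V(z',r)$ with those of $V(z,r+\epsilon)$. These identifications make the set of pairs $(z,U)$, with $U$ a component of $V(z,r)$, into a covering space of $\R^d$. The map sending $x$ to $\tilde h(x)$ and the component containing $x$ is continuous, and it is onto by the Claim. Thus the covering is connected, and $N(z,r)=1$. Each fiber of $\tilde h$ is therefore a decreasing intersection of continua.
\end{proof}

We may assume that $B$ is hyperbolic. Indeed, let $p$ be the characteristic polynomial of $A$ and let $L=\Z^k\cap\ker p(B)^k$. The group $L+p(B)^k\Z^k$ has finite index in $\Z^k$, and $\omega$ vanishes on $p(B)^k\Z^k$. So $\omega|_L$ is still non-degenerate, and we replace $\Z^k$ by $L$. Let $\R^k=U^+\oplus U^-$ be the splitting into the unstable and stable subspaces of $B$.

Define the closed manifold
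$$M=(\R^k\times\T^d)/\sim,\qquad (u+a,x)\sim(u,g_ax)\quad(a\in\Z^k).$$
We call the fibers of the projection $\pi:M\to\T^k$ \emph{vertical tori}. Choose a linear lift $\Omega$ of $\omega$, and set
$$\hat f[u,x]=[Bu,fx],\qquad\phi_v[u,x]=[u+v,x],\qquad\hat h[u,x]=(u,h(x)+\Omega u)\in\T^{k+d}.$$
Then
\be\label{eq:rel}
\hat f\circ\phi_v=\phi_{Bv}\circ\hat f,\qquad\hat h\circ\hat f=\hat A\circ\hat h,\qquad\hat h\circ\phi_v=\hat h+\iota v,
\ee
where $\iota v=(v,\Omega v)$ and $\hat A(u,z)=(Bu,Az+(\Omega B-A\Omega)u)$. The map $\hat A$ is a hyperbolic automorphism of $\T^{k+d}$. The fibers of $\hat h$ are copies of the fibers of $h$. We identify $E^u$ and $E^s$ with subspaces of $\{0\}\times\R^d$, and we write $d_u,d_s$ for their dimensions. We use a Euclidean norm with $|Aw|\ge\lambda|w|$ on $E^u$, where $\lambda>1$.

\begin{lemma}\label{le:dense}
Both $\iota(U^+)$ and $\iota(U^-)$ are dense in $\T^{k+d}$.
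\end{lemma}

\begin{proof}
Suppose the character $(l,m)$ is trivial on $\iota(U^+)$. Then $l+\Omega^Tm$ vanishes on $U^+$, so $\langle l+\Omega^Tm,B^na\rangle\to0$ as $n\to+\infty$ for each $a\in\Z^k$. Modulo $1$ this is \eqref{eq:deg}, so $m=0$. The integers $\langle l,B^na\rangle$ then tend to zero for every $a$, so $l=0$. The case of $U^-$ is symmetric.
\end{proof}

The group generated by $\hat f$ and the $\phi_v$ is solvable, so it has an ergodic invariant probability measure $\mu$. We fix one. By Lemma \ref{le:dense}, $\hat h_*\mu=\Leb$. By Mautner's lemma, an $\hat f$-invariant function is invariant under $U^+$ and $U^-$. Hence $\mu$ is ergodic for $\hat f$.

\section{Invariant manifolds and linear action}

Among the $d$ Lyapunov exponents of $(\hat f,\mu)$ along the vertical tori, let $0<\chi_1\le\dots\le\chi_n$ be the positive ones, with multiplicity. At this stage we know nothing about $n$. Let $\hat W^u(x)$ and $\hat W^s(x)$ be the Pesin manifolds of $\hat f$. Let $W(x)$ be the intersection of $\hat W^u(x)$ with the vertical torus through $x$. By \eqref{eq:rel}, $\phi_vW(x)=W(\phi_vx)$ for $v\in U^+$, and the map $(v,y)\mapsto\phi_vy$ identifies $U^+\times W(x)$ with $\hat W^u(x)$.

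Give the $i$-th coordinate of $\R^n$ the weight $\chi_i$. Let $\cG$ be the Lie group of polynomial automorphisms of $\R^n$ that preserve weighted degrees of polynomials. Let $\cG_0$ be the stabilizer of $0$. The local manifolds $W_{\rm loc}(x)$ are transverse slices of Pesin manifolds, so their sizes and $C^r$ norms are tempered. We may therefore apply the following result to $\hat f^{-1}$. It is \cite[Theorem 2.3 and Corollary 2.4]{KS}, extended to whole leaves by invariance as in \cite[Theorem 2.5]{KS}.

\begin{theorem}[\cite{KS}]\label{th:nf}
There is a measurable family of $C^\infty$ diffeomorphisms $\Psi_x:W(x)\to\R^n$, defined for $\mu$-almost every $x$, such that $\Psi_x(x)=0$ and
$$F_x=\Psi_{\hat fx}\circ\hat f\circ\Psi_x^{-1}\in\cG_0.$$
The coefficients of $F_x^{\pm1}$ are tempered. The linear part of $F_x$ preserves the coordinate subspace of each weight $\chi$, and has the single Lyapunov exponent $\chi$ on it.
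\end{theorem}

Put $F_x^{(m)}=\Psi_x\hat f^m\Psi_{\hat f^{-m}x}^{-1}$. Filter polynomials first by weighted degree and then by order of vanishing at $0$. Composition with $F_x$ is triangular for this filtration. Its diagonal blocks are tensor products of symmetric powers of the blocks of the linear part. Hence for almost every $x$, and every polynomial $q$ of weighted degree $\kappa$,
\be\label{eq:growth}
\lim_{m\to\infty}\frac1m\log\|q\circ F_x^{(m)}\|=\kappa.
\ee
The next lemma adapts the centralizer argument of \cite{KS} to maps that $\hat f$ only normalizes.

\begin{lemma}\label{le:poly}
There is a full measure set $M_0$ with the following property. If $x,y\in M_0$, $v\in U^+$ and $\phi_vx\in W(y)$, then $Q=\Psi_y\circ\phi_v\circ\Psi_x^{-1}$ belongs to $\cG$.
\end{lemma}

\begin{proof}
Fix $0<c<\chi_1$ and an integer $r>(\chi_n+1)/c$. Choose a set $\Lambda$ with $\mu(\Lambda)>1/2$ on which the maps $\Psi_x^{\pm1}$ have bounded $C^r$ norms on balls of a fixed radius. Let $M_0$ be the set of points that satisfy \eqref{eq:growth} and whose backward orbits visit $\Lambda$ with frequency $\mu(\Lambda)$.

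There are infinitely many $m$ such that both $\hat f^{-m}x$ and $\hat f^{-m}y$ lie in $\Lambda$. We consider only these $m$. Since $B^{-m}v\to0$, the maps
$$Q_m=\Psi_{\hat f^{-m}y}\circ\phi_{B^{-m}v}\circ\Psi_{\hat f^{-m}x}^{-1}$$
satisfy $Q_m(0)\to0$ and are $C^r$-bounded on a fixed ball. Also $Q\circ F_x^{(m)}=F_y^{(m)}\circ Q_m$.

Let $q$ be the $i$-th component of $Q$. By \eqref{eq:growth} at $y$, the function $q_m=q\circ F_x^{(m)}$ has $C^r$ norm at most $e^{m(\chi_i+o(1))}$ on that ball. Let $T_m$ be its Taylor polynomial of degree $r-1$ at $0$. The map $(F_x^{(m)})^{-1}$ sends a given compact set into a ball of radius $O(e^{-cm})$. So on that compact set
$$q-T_m\circ(F_x^{(m)})^{-1}=O\big(e^{m(\chi_i+o(1))-crm}\big)\to0.$$
Thus $q$ is a limit of polynomials of bounded degree, and so it is a polynomial. By \eqref{eq:growth} at $x$, its weighted degree is at most $\chi_i$. The same argument applies to $Q^{-1}$.
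\end{proof}

Let $\eta_x:\R^n\to\R^d$ be the continuous lift of $\hat h\circ\Psi_x^{-1}-\hat h(x)$ with $\eta_x(0)=0$. It satisfies
\be\label{eq:eta}
\eta_{\hat fx}\circ F_x=A\eta_x.
\ee
Backward iteration shows that $\eta_x$ takes values in $E^u$. For $Q$ as in Lemma \ref{le:poly}, the function $\eta_y\circ Q-\eta_x$ is constant. By \eqref{eq:eta} and ergodicity, a property of $\eta_x$ that is preserved by $\cG_0$ and by $A$ holds almost everywhere as soon as it holds on a set of positive measure. We use this repeatedly.

The following lemma says that fixing a $U^+$-invariant quantity leaves the leaves large, as seen from $E^u$.

\begin{lemma}\label{le:ent}
Let $\sigma$ be a measurable map from $M$ to a countably separated space, with $\sigma\circ\phi_v=\sigma$ almost everywhere for each $v\in U^+$. Let $M_1$ have full measure. Then, for $x$ in a set of positive measure,
$$\Delta_x=\{\eta_x(\Psi_xy):\ y\in W(x)\cap M_1,\ \sigma(y)=\sigma(x)\}$$
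is not contained in a countable union of proper affine subspaces of $E^u$.
\end{lemma}

\begin{proof}
Write $\ent(\cF)$ for the entropy of $\hat f$ on an invariant $\sigma$-algebra $\cF$, and $\ent(\mu)$ for the total entropy. By Ledrappier and Young \cite[Lemma 3.1.1 and Corollary 5.3]{LY}, there is a measurable partition $\xi$ into bounded pieces of the leaves $\hat W^u$ such that the partitions $\xi_i=\hat f^{-i}\xi$ increase and $\HH(\xi_1|\xi_0)=\ent(\mu)$. For a finite partition $\alpha$, write $\alpha_i^j=\bigvee_{l=i}^j\hat f^{-l}\alpha$.

We need two general inequalities. First, for any invariant $\cF$,
\be\label{eq:e1}
\HH(\xi_1|\xi_0\vee\cF)\le\ent(\mu)-\ent(\cF).
\ee
Indeed, a finite $\beta\le\xi_1$ has $\beta_{-\infty}^{-1}\le\xi_0$. So $\HH(\beta|\xi_0\vee\cF)$ is at most the entropy relative to $\cF$, and we take the supremum over $\beta$.

Second, if a finite partition $\alpha$ generates the invariant $\sigma$-algebra $\cA$, then
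\be\label{eq:e2}
\HH(\xi_1|\xi_0\vee\cF)\le\liminf_m\frac1m\HH(\alpha_0^m|\xi_0\vee\cF)+\HH(\xi_1|\xi_0\vee\cF\vee\cA).
\ee
To see this, note that the chain rule and invariance give
$$m\,\HH(\xi_1|\xi_0\vee\cF)=\HH(\xi_m|\xi_0\vee\cF)\le\HH(\alpha_0^m|\xi_0\vee\cF)+\sum_{i=0}^{m-1}\HH(\xi_1|\xi_0\vee\cF\vee\alpha_{-i}^{m-i}).$$
The summand tends to the last term of \eqref{eq:e2} as $i$ and $m-i$ tend to infinity.

Let $\cI$ be the $\sigma$-algebra of $U^+$-invariant sets. Let $\cB\subset\cT$ be the $\sigma$-algebras generated by $\pi$ and by $\hat h$. All three are $\hat f$-invariant. By Lemma \ref{le:dense}, almost every ergodic component of $\mu$ under $U^+$ projects to $\Leb$. So $\cI$ and $\cT$ are independent. With $\cF=\cI\vee\cB$ we get
$$\ent(\cF\vee\cT)-\ent(\cF)=h_{\rm top}(\hat A)-h_{\rm top}(B)=h_{\rm top}(A).$$
By Krieger's theorem, $\cF$ has a finite generator. Applying \eqref{eq:e2} to this generator, relative to the trivial $\sigma$-algebra, gives $\HH(\xi_1|\xi_0\vee\cF)\ge\ent(\mu)-\ent(\cF)$. Now let $\alpha$ be the pullback of a Markov partition for $\hat A$ of small diameter $\delta$. It generates $\cT$. Then \eqref{eq:e2}, together with \eqref{eq:e1} for $\cF\vee\cT$, gives
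\be\label{eq:e3}
\liminf_m\frac1m\HH(\alpha_0^m|\xi_0\vee\cF)\ge h_{\rm top}(A).
\ee

Let $\mu_x$ be the conditional measures of $\mu$ given $\xi_0\vee\cF$. Almost every $\mu_x$ is carried by a bounded part of $W(x)\cap M_1\cap\{\sigma=\sigma(x)\}$.

Each Markov cylinder of length $m$ has measure at least $c\,e^{-mh_{\rm top}(\hat A)}$, and each Bowen $(m,3\delta)$-ball has measure at most $Ce^{-mh_{\rm top}(\hat A)}$. So a Bowen $(m,\delta)$-ball meets boundedly many cylinders. A bounded subset of a proper affine subspace of $E^u$ is covered by $O(e^{mh_{\rm top}(A)}\lambda^{-m})$ such balls.

Suppose $\Delta_x$ lies in countably many proper affine subspaces. Finitely many of them account for all but an arbitrarily small part of $\mu_x$. Hence
$$\limsup_m\frac1m\HH_{\mu_x}(\alpha_0^m)\le h_{\rm top}(A)-\log\lambda.$$
By \eqref{eq:e3} and Fatou's lemma, this inequality fails on a set of positive measure.
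\end{proof}

Consider the continuous maps $\eta:\R^n\to E^u$ with $\eta(0)=0$, in the topology of locally uniform convergence. We call a $\cG_0$-invariant Borel set $\cR$ of such maps \emph{proper} if the conditions
\be\label{eq:proper}
\eta_j\to\eta\ \text{ and }\ \eta_j'\to\eta'\ \text{ in }\cR,\qquad P_j\in\cG_0,\qquad\eta_j'\circ P_j=\eta_j
\ee
imply that the coefficients of $P_j$ are bounded. By symmetry, those of $P_j^{-1}$ are then bounded too. So the orbit equivalence relation on $\cR$ is closed. The orbit space $\cR/\cG_0$ is thus Hausdorff and second countable.

\begin{lemma}\label{le:sym}
Suppose that $\eta_x$ lies in a proper set for almost every $x$. Then $n\ge d_u$. If $n=d_u$, then almost every $\eta_x$ is a homeomorphism onto $E^u$ with $C^\infty$ inverse.
\end{lemma}

\begin{proof}
Let $\sigma(x)$ be the $\cG_0$-orbit of $\eta_x$. By Lemma \ref{le:poly} it is $U^+$-invariant. Define
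$$S_x=\{Q\in\cG:\ \eta_x\circ Q-\eta_x\text{ is constant}\}.$$
This is a closed subgroup of $\cG$, and the constant defines a continuous homomorphism $\ell:S_x\to E^u$.

Let $x,y\in M_0$ with $y\in W(x)$ and $\sigma(y)=\sigma(x)$. Put $w=\eta_x(\Psi_xy)$. Then $\eta_y\circ\Psi_y\Psi_x^{-1}=\eta_x-w$, and $\eta_y=\eta_x\circ P$ for some $P\in\cG_0$. So $P\Psi_y\Psi_x^{-1}\in S_x$, and $w\in\ell(S_x)$. Thus $\Delta_x\subset\ell(S_x)$, where $M_1=M_0$.

The group $\ell(S_x)$ is a countable union of cosets of the subspace $\ell(S_x^0)$, where $S_x^0$ is the identity component. By Lemma \ref{le:ent}, $\ell(S_x^0)=E^u$ on a set of positive measure. For such $x$, choose $Z_1,\dots,Z_{d_u}$ in the Lie algebra of $S_x$ that map to a basis $e_1,\dots,e_{d_u}$ of $E^u$. Set
$$\gamma\Big(\sum t_ie_i\Big)=\exp(t_1Z_1)\circ\dots\circ\exp(t_{d_u}Z_{d_u})(0).$$
Then $\gamma:E^u\to\R^n$ is $C^\infty$ and $\eta_x\circ\gamma={\rm Id}$. By invariance of domain, $n\ge d_u$, and the image of $\gamma$ is open if $n=d_u$. The image is also closed, being the set where $\gamma\circ\eta_x={\rm Id}$. So $\gamma=\eta_x^{-1}$ when $n=d_u$.
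\end{proof}

\begin{lemma}\label{le:flat}
The maps $\eta$ that vanish on no non-constant polynomial curve through $0$ form a proper set.
\end{lemma}

\begin{proof}
Suppose \eqref{eq:proper} holds with $P_j$ unbounded. Along a subsequence, there are $\epsilon_j\to0$ such that $P_j(\epsilon_j\,\cdot)$ converges to a nonzero polynomial map $P$ with $P(0)=0$. Then $\eta'\circ P=\lim\eta_j(\epsilon_j\,\cdot)=0$. Restricting $P$ to a suitable line gives a contradiction.
\end{proof}

In low dimensions we can also handle leaves that do contain such curves.

\begin{lemma}\label{le:low}
If $n\le2$, then either $\eta_x$ lies in a proper set for almost every $x$, or $n>d_u$.
\end{lemma}

\begin{proof}
There is nothing to prove if $n=0$. If $n=1$, the nonzero maps form a proper set, and $\eta_x\not\equiv0$ almost everywhere by Lemma \ref{le:ent}. So let $n=2$, and assume that the first alternative fails. We must show that $d_u\le1$.

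\begin{claim}
There are polynomial coordinate functions $\tau_x:\R^2\to\R$, measurable in $x$, with $\tau_x(0)=0$ and the following properties. The map $\eta_x$ vanishes on $\{\tau_x=0\}$. For $x,y$ in a full measure set $M_1\subset M_0$, each map $Q$ of Lemma \ref{le:poly} satisfies $\tau_y\circ Q=a\tau_x+c$ for some constants $a\neq0$ and $c$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose first that $\chi_1=\chi_2$, so that $\cG$ is the affine group. The proof of Lemma \ref{le:flat} shows that the maps vanishing on no line through $0$ form a proper set. So almost every $\eta_x$ vanishes on such a line. By Lemma \ref{le:ent} with $\sigma$ constant, almost every $\eta_x$ is then constant, with different values, on two lines. These are disjoint, and every other line on which $\eta_x$ is constant must be parallel to them. Take $\tau_x$ linear, with this direction as its kernel.

Suppose now that $\chi_1<\chi_2$. The elements of $\cG$ have the form
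$$(s,p)\mapsto(as+c,\,bp+q(s)),\qquad\deg q\le\chi_2/\chi_1.$$
If $\eta_x(0,\cdot)\equiv0$ almost everywhere, take $\tau_x=s$. Otherwise $\eta_x(0,\cdot)\not\equiv0$ almost everywhere, and we consider only maps with this property. Call $\eta$ \emph{split} if $\eta(s,p)=\eta(0,p-e(s))$ for a polynomial $e$ of degree at most $\chi_2/\chi_1$ with $e(0)=0$. This polynomial is unique, because the non-constant function $\eta(0,\cdot)$ cannot have an interval of periods.

The non-split maps form a proper set. Indeed, suppose \eqref{eq:proper} holds, so that
$$\eta_j'(a_js,\,b_jp+q_j(s))=\eta_j(s,p).$$
Setting $s=0$ shows that $b_j^{\pm1}$ is bounded, so we may assume $b_j\to b\ne0$. If $(a_j,q_j)$ is unbounded, rescale $s$ by suitable $\epsilon_j\to0$ and pass to a limit. We obtain $(a,q)\ne0$ with $q(0)=0$ and
$$\eta'(as,\,bp+q(s))=\eta(0,p).$$
If $a=0$, then $\eta'(0,\cdot)$ has an interval of periods. If $a\ne0$, then $\eta'$ is split. Both are impossible.

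Hence almost every $\eta_x$ is split, and we take $\tau_x=p-e_x(s)$. The transformation rule follows from the uniqueness of $e_x$.
\end{proof}

Let $D_x\subset\R\times E^u$ be the set of pairs $(t,w)$ such that $\eta_x\equiv w$ on $\{\tau_x=t\}$. It contains $(0,0)$, and it is the graph of a continuous function on a closed subset of $\R$. Replacing $x$ by $\phi_vx$, with $v\in U^+$, only rescales the variable $t$.

We remove this freedom as follows. If $D_x\subset\R\times\{0\}$, give $\sigma(x)$ a fixed special value. Otherwise, let $j$ be the least positive integer such that $D_x$ has a point with $|w|\ge1/j$. Rescale $t$ so that the minimum of $|t|$ over such points is $1$. Let $\sigma(x)$ be the resulting closed set, up to the reflection $t\mapsto-t$. Then $\sigma$ is $U^+$-invariant and takes values in a countably separated space.

We examine the corresponding set $\Delta_x$. Let $y\in W(x)\cap M_1$ and $w=\eta_x(\Psi_xy)$. By the Claim, $D_y$ is the image of $D_x$ under a map $(t,w')\mapsto(at+c,w'-w)$. So $\Delta_x=\{0\}$ if $\sigma(x)$ is the special value. If instead $\sigma(y)=\sigma(x)$ is not special, then $D_x$ is itself invariant under a map of this form, with the same $w$.

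The maps of this form preserving $D_x$ make up a closed subgroup of ${\rm Aff}(\R)\times E^u$. This subgroup injects into ${\rm Aff}(\R)$, because $D_x$ is a graph. Every subalgebra of the Lie algebra of ${\rm Aff}(\R)$ has abelianization of dimension at most one. So $\Delta_x$ lies in countably many lines, and Lemma \ref{le:ent} gives $d_u\le1$.
\end{proof}

For the rest of the proof of Theorem \ref{th:1}, we assume:
\begin{itemize}
\item[($*$)] either $d_u,d_s\le2$, or the second alternative of Theorem \ref{th:1} fails.
\end{itemize}

\begin{proposition}\label{pr:leaf}
The measure $\mu$ is hyperbolic. For almost every $x$, the map $\eta_x$ is a homeomorphism onto $E^u$ with $C^\infty$ inverse. The same holds for the vertical stable manifolds and $E^s$.
\end{proposition}

\begin{proof}
We first show that $n\ge d_u$, and that $\eta_x$ is as stated if $n=d_u$.

If $d_u\le2$, there is nothing to prove for $n\ge3$. For $n\le2$ we apply Lemmas \ref{le:low} and \ref{le:sym}.

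Now suppose the second alternative of Theorem \ref{th:1} fails. If $\eta_x$ vanishes on a non-constant polynomial curve, then the fiber of $\hat h$ through $x$ contains a smooth arc. Since $\hat h_*\mu=\Leb$, this cannot hold almost everywhere, so it holds almost nowhere. Lemmas \ref{le:flat} and \ref{le:sym} then apply.

All the above applies equally to $\hat f^{-1}$ and $U^-$. So the number $n'$ of negative vertical exponents satisfies $n'\ge d_s$, with the corresponding conclusion in case of equality. Finally, $n+n'\le d=d_u+d_s$, so both inequalities are equalities.
\end{proof}

\section{Almost everywhere conjugacy}

\begin{proposition}\label{pr:inj}
For Lebesgue almost every $z\in\T^{k+d}$, the fiber $\hat h^{-1}(z)$ is a single point.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:leaf} and $E^u\cap\Z^d=E^s\cap\Z^d=\{0\}$, the fiber through a typical point $x$ meets $\hat W^u(x)$ and $\hat W^s(x)$ only at $x$.

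We use Pesin charts for the hyperbolic measure $\mu$; see \cite{BP}. These are uniformly Lipschitz charts on boxes $R_x=\{|y^u|\le r(x),\ |y^s|\le r(x)\}$ centered at $x$, of slowly varying size. In them $\hat f$ is Lipschitz-close to a hyperbolic linear map. They have the following standard properties.
\begin{itemize}
\item The set $\hat fR_x$ misses the faces $|y^s|=r$ of $R_{\hat fx}$. The faces $|y^u|=r$ of $R_x$ are sent outside $R_{\hat fx}$.
\item A point whose forward orbit stays in the boxes belongs to $\hat W^s(x)$.
\item The local unstable manifold is a graph over $\{|y^u|\le r(x)\}$. A point of $R_x$ whose last $m$ preimages stay in the boxes is within $O(e^{-cm})$ of the point of this graph with the same $y^u$.
\end{itemize}
Let $\beta(x)$ be the distance from $\hat h(x)$ to the image under $\hat h$ of the boundary of this graph. Then $\beta>0$ almost everywhere.

Suppose the fiber through a typical $x$ is not a point. By Lemma \ref{le:conn}, it contains a non-trivial continuum $K_0$ with $x\in K_0\subset R_x$. Let $K_{m+1}$ be the component of $\hat fK_m\cap R_{\hat f^{m+1}x}$ that contains $\hat f^{m+1}x$. Since $K_0\not\subset\hat W^s(x)$, some $\hat fK_m$ leaves its box. Then $K_{m+1}$ meets a face $|y^u|=r$, and by induction so do all later $K_m$.

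So for all large $m$, the set $K_m$ comes within $O(e^{-cm})$ of the boundary of the local unstable manifold of $\hat f^mx$. The map $\hat h$ is constant on $K_m$ and uniformly continuous. Hence $\beta(\hat f^mx)\to0$, which contradicts Poincar\'e recurrence.
\end{proof}

\section{Smooth conjugacy}

Let $\psi$ be the inverse of $\hat h$, defined almost everywhere. Let $Z\subset\T^{k+d}$ be the set of points $z$ with the following two properties:
\begin{itemize}
\item the fiber over $z+w$ is a single point for almost every $w\in E^u$;
\item there is a $C^\infty$ map $\psi_z:E^u\to M$ with $\hat h(\psi_z(w))=z+w$.
\end{itemize}
By Propositions \ref{pr:leaf} and \ref{pr:inj}, $Z$ has full measure. The map $\psi_z$ agrees almost everywhere with $\psi(z+\cdot)$, so it is unique. Hence $Z$ is invariant under $\hat A$ and under translation by $\iota(\R^k)$, and
\be\label{eq:psi}
\psi_{z+\iota v}=\phi_v\circ\psi_z,\qquad\psi_z=\hat f\circ\psi_{\hat A^{-1}z}\circ A^{-1}.
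\ee
We embed $M$ in a Euclidean space. The contracted subgroup $U^-$ now gives uniform control along $E^u$.

\begin{proposition}\label{pr:unif}
For every large $r$, the function $z\mapsto\|D^r\psi_z(0)\|$ is essentially bounded.
\end{proposition}

\begin{proof}
We start from a composition estimate. Let $\gamma$ be a smooth map from the closed unit ball of $E^u$ to $M$, whose image has diameter at most $\epsilon\le\operatorname{diam}M$. Interpolation gives
$$\|D^i\gamma\|\le C\epsilon^{1-i/r}(\epsilon+\|D^r\gamma\|)^{i/r}\qquad(1\le i\le r).$$
Let $T$ be a smooth map of $M$, extended to a neighborhood of $M$. By the chain rule,
\be\label{eq:tame}
\|D^r(T\circ\gamma)\|\le\|DT\|\,\|D^r\gamma\|+C_{r,T}\,\epsilon\,(1+\|D^r\gamma\|).
\ee

Fix $r$ with $\lambda^{-r}\|D\hat f\|\le1/8$. For a number $\delta>0$ to be chosen, put
$$N(z)=1+\delta^r\sup_{|w|\le\delta}\|D^r\psi_z(w)\|,\qquad\Phi=\log N.$$
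Apply \eqref{eq:tame} to the maps $\psi_z(\delta\,\cdot)$, with $\epsilon=\operatorname{diam}M$, and use \eqref{eq:psi}. We find a constant $K$, \emph{independent of $\delta$}, such that for $z\in Z$ and $|v|\le1$,
\be\label{eq:crude}
\Phi(z+\iota v)\ge\Phi(z)-K,\qquad\Phi(\hat A^{-1}z)\ge\Phi(z)-K.
\ee

Next fix $\epsilon>0$ with $\lambda^{-r}C_{r,\hat f}\,\epsilon\le1/8$. Let $O$ be the set of $z$ such that $\hat h^{-1}\{z+w:\ w\in E^u,\ |w|\le\delta\}$ has diameter less than $\epsilon$. This set is open, and $\Leb(O)\to1$ as $\delta\to0$ by Proposition \ref{pr:inj}. Choose $\delta$ so that
\be\label{eq:drift}
\Leb(O)\log2-(1-\Leb(O))K>0.
\ee
If $\hat A^{-1}z\in O$, then \eqref{eq:psi} and \eqref{eq:tame} give $N(z)\le1+\frac14N(\hat A^{-1}z)$. Therefore
\be\label{eq:gain}
\hat A^{-1}z\in O\ \text{ and }\ \Phi(z)\ge\log2\quad\Longrightarrow\quad\Phi(\hat A^{-1}z)\ge\Phi(z)+\log2.
\ee

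Let $v$ be uniformly distributed in the unit ball of $U^-$, and set
$$z_i=\hat A^{-i}(z+\iota v)=\hat A^{-i}z+\iota B^{-i}v.$$
The map $B^{-1}$ expands $U^-$. So, by Lemma \ref{le:dense}, the law of $z_i$ converges to $\Leb$ as $i\to\infty$, uniformly in $z$. Since $O$ is open, \eqref{eq:drift} gives an integer $m$ such that, for every $z$,
$$-K+\sum_{i=1}^m\Big(\mathbb P(z_i\in O)\log2-\mathbb P(z_i\notin O)K\Big)\ge1.$$
Put $R=\log2+(m+1)K$. If $\Phi(z)\ge R$, then $\Phi(z_i)\ge\log2$ for $0\le i\le m$ by \eqref{eq:crude}. So \eqref{eq:crude} and \eqref{eq:gain} yield
\be\label{eq:up}
\mathbb E\,\Phi(z_m)\ge\Phi(z)+1\qquad\text{whenever }\Phi(z)\ge R.
\ee

This upward drift is incompatible with the invariance of Lebesgue measure. Let $\Phi_R=\max(\Phi,R)$. For each $v$, the map $z\mapsto z_m$ preserves $\Leb$. So for every $t$, the difference
$$\min(\Phi_R(z_m),t)-\min(\Phi_R(z),t)$$
has integral zero in $(z,v)$. It is bounded below by $-(m+1)K$. Letting $t\to\infty$, Fatou's lemma gives
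$$\int\big(\mathbb E\,\Phi_R(z_m)-\Phi_R(z)\big)\,dz\le0.$$
The integrand is non-negative where $\Phi<R$. By \eqref{eq:up}, it is at least $1$ where $\Phi\ge R$. Hence $\Phi<R$ almost everywhere.
\end{proof}

We can now prove the three theorems.

\begin{proof}[Proof of Theorem \ref{th:1}]
Assume ($*$). By Proposition \ref{pr:unif}, the distributional derivatives of $\psi$ along $E^u$, of each large order, are bounded. Exchanging $\hat f$ with $\hat f^{-1}$ and $U^+$ with $U^-$, the same holds along $E^s$. Restrict $\psi$ to a typical torus $\{u\}\times\T^d$. Since $E^u\oplus E^s=\R^d$, the Fourier coefficients of this restriction decay faster than any power. So it agrees almost everywhere with a $C^\infty$ map.

We obtain a $C^\infty$ map $\psi_0:\T^d\to\T^d$ with $h\circ\psi_0={\rm Id}$. It is injective, so it is onto by invariance of domain. Thus $h$ is a homeomorphism with inverse $\psi_0$. Moreover $\psi_0(z+\omega(a))=g_a(\psi_0(z))$. So the critical set of $\psi_0$ is closed and invariant under a dense group of translations. By Sard's theorem it is not the whole torus, hence it is empty. Therefore $h$ is a $C^\infty$ diffeomorphism.
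\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Lemma \ref{le:semi} provides the semi-conjugacy $h$. In case (1) we have $d_u,d_s\le2$, and Theorem \ref{th:1} applies.

In the other two cases it is enough to show that $h$ is injective. In case (2), $f$ is conjugate to $A$ by a homeomorphism $h'$ homotopic to the identity \cite{Fr,Ma}. Then $h\circ h'^{-1}$ commutes with $A$ and is homotopic to the identity, so it is a translation. In case (3), let $h'$ conjugate $g_a$ to a minimal translation. Then $h\circ h'^{-1}$ intertwines this translation with another one, so it is affine. It is invertible because it is a homotopy equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
After composing $h$ with an automorphism, we may assume that it is homotopic to the identity. This preserves the assumption on $\alpha$. The diffeomorphisms $f^jgf^{-j}$, $0\le j<d$, are conjugated by $h$ to the translations by $A^j\alpha$. So they commute and define an action of $\Z^d$. By the Cayley--Hamilton theorem, together with $f$ they give an action of $\Gamma_B$, where $B$ is the companion matrix of the characteristic polynomial of $A$. The assumption on $\alpha$ makes $\omega$ non-degenerate. The fibers of $h$ are points, so $h$ is a $C^\infty$ diffeomorphism by Theorem \ref{th:1}.
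\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} L. Barreira and Ya. Pesin, \emph{Nonuniform hyperbolicity}, Cambridge University Press, 2007.

\bibitem{DS} C. Dong and Y. Shi, Global rigidity of smooth $\Z\ltimes_\lambda\R$-actions on $\T^2$, arXiv:2403.10060.

\bibitem{EM} A. Eskin and G. Margulis, Recurrence properties of random walks on finite volume homogeneous manifolds, in \emph{Random walks and geometry}, de Gruyter, 2004.

\bibitem{Fr} J. Franks, Anosov diffeomorphisms, \emph{Proc. Sympos. Pure Math.} 14 (1970), 61--93.

\bibitem{GKS} A. Gogolev, B. Kalinin and V. Sadovskaya, Center foliation rigidity for partially hyperbolic toral diffeomorphisms, arXiv:1908.03177.

\bibitem{HX} S. Hurtado and J. Xue, Global rigidity of some abelian-by-cyclic group actions on $\T^2$, \emph{Geom. Topol.} 25 (2021); arXiv:1909.10112.

\bibitem{KK} B. Kalinin and A. Katok, Measure rigidity beyond uniform hyperbolicity: invariant measures for Cartan actions on tori, \emph{J. Mod. Dyn.} 1 (2007), 123--146.

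\bibitem{KS} B. Kalinin and V. Sadovskaya, Normal forms for non-uniform contractions, \emph{J. Mod. Dyn.} 11 (2017); arXiv:1604.03963.

\bibitem{KSp} A. Katok and R. Spatzier, Differential rigidity of Anosov actions of higher rank abelian groups and algebraic lattice actions, \emph{Proc. Steklov Inst. Math.} 216 (1997), 287--314.

\bibitem{LY} F. Ledrappier and L.-S. Young, The metric entropy of diffeomorphisms, I, \emph{Ann. of Math.} 122 (1985), 509--539.

\bibitem{Liu} Q. Liu, Local rigidity of certain solvable group actions on tori, arXiv:1910.13541.

\bibitem{Ma} A. Manning, There are no new Anosov diffeomorphisms on tori, \emph{Amer. J. Math.} 96 (1974), 422--429.

\bibitem{Mo} J. Moser, A rapidly convergent iteration method and non-linear partial differential equations, I, \emph{Ann. Scuola Norm. Sup. Pisa} 20 (1966), 265--315.

\bibitem{Ra} M. Ratner, Horocycle flows, joinings and rigidity of products, \emph{Ann. of Math.} 118 (1983), 277--313.

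\bibitem{WX} A. Wilkinson and J. Xue, Rigidity of some abelian-by-cyclic solvable group actions on $\T^N$, \emph{Comm. Math. Phys.} 376 (2020); arXiv:1902.01003.

\end{thebibliography}

\end{document}
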